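\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Xx}{\mathfrak{X}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the flop theorem for foliations]{A short proof that flops connect minimal models of algebraically integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Wang showed that two outputs of the minimal model program for an lc algebraically integrable foliated triple on a potentially klt variety are connected by flops, up to small $\Qq$-factorializations. We give a short proof. The main step, the log canonicity of a perturbation of one minimal model, is reduced to an inequality between two divisors on an ordinary resolution. The proof treats the $\Qq$-factorial and non-$\Qq$-factorial cases together, and it applies to generalized foliated quadruples without the NQC assumption.
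\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

\medskip

\noindent\textbf{Flops and minimal models of pairs.} Two runs of the minimal model program (MMP) on the same variety can end with different minimal models. Building on \cite{BCHM10}, Kawamata \cite{Kaw08} showed that in the $\Qq$-factorial terminal case these models differ by finitely many flops. Hashizume \cite{Has20} extended this, up to small modifications, to the outputs of the MMP for an lc pair, and Chaudhuri \cite{Cha24} treated NQC lc generalized pairs.

\medskip

\noindent\textbf{Flops and minimal models of foliations.} There are analogous theorems for corank one foliations on threefolds \cite{JV23,CM24} and for NQC klt algebraically integrable adjoint foliated structures \cite[Theorem 2.2.2]{CHL25}. For canonical foliations of rank one, the output of the MMP is even unique \cite{CMS26}. The case of lc algebraically integrable foliations in any dimension is due to Chen, Liu and Wang \cite{CLW24}. Our purpose is to give a simpler proof of their results, which are the following.

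\begin{thm}[{\cite[Theorem 1.1]{CLW24}}]\label{thm: foliation}
Suppose that a projective $\Qq$-factorial klt variety $X$ carries an lc algebraically integrable foliation $\Ff$ with $K_\Ff$ pseudo-effective. If $(X_1,\Ff_1)$ and $(X_2,\Ff_2)$ are the outputs of two $K_\Ff$-MMPs, then the induced map $X_1\dashrightarrow X_2$ is a composition of $K_{\Ff_1}$-flops.
\end{thm}

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{CLW24}}]\label{thm: triple}
Suppose that $(X,\Ff,B)/U$ is an lc algebraically integrable foliated triple, that $X$ is potentially klt, and that $K_\Ff+B$ is pseudo-effective$/U$. Let $(X_i,\Ff_i,B_i)$, $i=1,2$, be the outputs of two $(K_\Ff+B)$-MMPs$/U$.
\begin{enumerate}
\item If $X$ is $\Qq$-factorial, then $X_1\dashrightarrow X_2$ is a composition of $(K_{\Ff_1}+B_1)$-flops$/U$.
\item In general, there are small $\Qq$-factorializations $Y\to X_1$ and $Y'\to X_2$ such that $Y\dashrightarrow Y'$ is a composition of $(K_{\Ff_Y}+B_Y)$-flops$/U$.
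\end{enumerate}
\end{thm}

Generalized foliated quadruples occur in the proof in any case, so it costs nothing to allow them in the statement.

\begin{thm}\label{thm: main}
Suppose that $(X,\Ff,B,\Mm)/U$ is an lc algebraically integrable generalized foliated quadruple, that $X$ is potentially klt, and that $D:=K_\Ff+B+\Mm_X$ is pseudo-effective$/U$. Let $\phi_i\colon X\dashrightarrow X_i$, $i=1,2$, be two $D$-MMPs$/U$. Then for every small $\Qq$-factorialization $Y\to X_1$ there is a small $\Qq$-factorialization $Y'\to X_2$ such that $Y\dashrightarrow Y'$ is a composition of $D_Y$-flops$/U$.
\end{thm}

\begin{rem}
The results for quadruples in \cite[\S4.1]{CLW24} assume that $\Mm$ is NQC. Theorem \ref{thm: main} does not.
\end{rem}

\noindent\textit{Sketch of the proofs.} Assume that $X$ is $\Qq$-factorial and $\Mm=0$, and put $D_i:=(\phi_i)_*D$. The outline is Kawamata's: choose an ample divisor $H$ on $X_2$, perturb $D_1$ in the direction of $H$, and run an MMP from $X_1$ to $X_2$. As in \cite{CLW24}, which follows \cite{LLM23} here, $H$ is placed in the nef part of a quadruple, because Bertini's theorem fails for foliations. The difficulty is to show that $(X_1,\Ff_1,B_1,s\overline H)$ is lc for some $s>0$, although the foliation usually has infinitely many lc centers.

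In \cite{CLW24} this is done by taking a foliated log resolution, running two auxiliary MMPs to obtain ACSS modifications of $X_1$ and $X_2$, and locating the centers of the extracted divisors. The related arguments in \cite{Has20,JV23,CM24,CMS26} show that $X_1\dashrightarrow X_2$ is an isomorphism at the generic points of lc centers, and must then convert this into log canonicity of the perturbation; see also \cite{CL26}.

We avoid lc centers by comparing the perturbed structure directly with the original one on $X$. On a common resolution, with maps $p,p_1,p_2$ to $X,X_1,X_2$, consider
\[
N:=p^*D-p_1^*D_1=p^*D-p_2^*D_2\geq 0,\qquad E:=p_1^*H_{X_1}-p_2^*H.
\]
The MMP raises discrepancies by $N$, and the perturbation lowers them by $sE$. Away from $\Supp N$ both MMPs are isomorphisms, so $E$ vanishes there. Hence
\[
sE\leq N\qquad\text{for }0<s\ll 1,
\]
and the discrepancies of $(X_1,\Ff_1,B_1,s\overline H)$ are at least those of $(X,\Ff,B)$. We have not found this use of $N$ in the earlier proofs.

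We also add a small ample divisor of $X_1$ to the perturbation. Termination then follows from the MMP with an ample polarization, and the length of extremal rays shows directly that every step is $D$-trivial.

Like \cite{CLW24}, we take the foliated MMP as known; Theorem \ref{thm: mmp} lists what is used. Beyond that, the argument needs no foliated log resolutions, ACSS modifications, Nakayama--Zariski decompositions or Shokurov-type polytopes. It also does not need to lift an MMP to small $\Qq$-factorializations, as is done in \cite[Proposition 3.1]{CLW24}. No result of \cite{CLW24} is used.

\section{Preliminaries}

Our terminology is that of \cite{KM98,BCHM10} for the MMP and of \cite{CHLX23} for foliations. Birational morphisms are projective, and varieties are normal. A birational map is \emph{small} if it is an isomorphism in codimension one. The birational transform of a divisor $G$ or a foliation $\Ff$ on a model $V$ is written $G_V$ or $\Ff_V$. A variety is \emph{potentially klt} if it underlies a klt pair; for a $\Qq$-factorial variety this just means klt.

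\subsection{Generalized foliated quadruples}

An $\Rr$-Cartier divisor $L$ on a birational model of $X$ defines a b-divisor $\overline L$ by pullback and pushforward. We call $\overline L$ nef$/U$ if $L$ is nef$/U$.

\begin{defn}
A \emph{generalized foliated quadruple}, or \emph{quadruple}, $\Xx=(X,\Ff,B,\Mm)/U$ is given by a projective morphism $X\to U$, a foliation $\Ff$ on $X$, an effective $\Rr$-divisor $B$ and a nef$/U$ b-divisor $\Mm$, for which $K_\Xx:=K_\Ff+B+\Mm_X$ is $\Rr$-Cartier. Foliated triples are the case $\Mm=0$. We call $\Xx$ \emph{algebraically integrable} if $\Ff$ is induced by a dominant rational map.

For a prime divisor $P$ on a model $p\colon W\to X$, the \emph{discrepancy} is
\[
a(P,\Xx):=\mult_P\big(K_{\Ff_W}+\Mm_W-p^*K_\Xx\big).
\]
Put $\epsilon(P)=0$ if $P$ is $\Ff_W$-invariant and $\epsilon(P)=1$ otherwise. Then $\Xx$ is \emph{lc} if $a(P,\Xx)\geq-\epsilon(P)$ for all $P$.
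\end{defn}

Let $\Xx'=(X',\Ff_{X'},B',\Mm+\overline L)/U$ be a quadruple on a birational model $X'$ of $X$. Let $p\colon W\to X$ and $q\colon W\to X'$ be a common resolution, and suppose that $L$ is a nef$/U$ divisor on $W$. By definition, $a(P,\Xx')-a(P,\Xx)$ is the multiplicity along $P$ of the pullback of $p^*K_\Xx+L-q^*K_{\Xx'}$. Therefore
\begin{equation}\label{eq: compare}
\Xx\text{ is lc}\quad\text{and}\quad q^*K_{\Xx'}\leq p^*K_\Xx+L\qquad\Longrightarrow\qquad\Xx'\text{ is lc}.
\end{equation}
In particular, if $\Xx$ is lc and $A$ is a nef$/U$ divisor on $X$, then $(X,\Ff,B,\Mm+\overline A)$ is lc.

\subsection{The MMP and flops}

A \emph{step} of a $D$-MMP$/U$ is a diagram
\[
X\xrightarrow{\ f\ }T\xleftarrow{\ f^+}X^+
\]
of birational morphisms over $U$. Here $f$ contracts a $D$-negative extremal ray of $\overline{NE}(X/U)$, the morphism $f^+$ is small (possibly an isomorphism), and $D_{X^+}$ is $\Rr$-Cartier and $f^+$-ample. For pseudo-effective$/U$ $D$, a \emph{$D$-MMP$/U$} is a finite sequence of steps after which the transform of $D$ is nef$/U$.

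A \emph{$D$-flop$/U$} is a step between $\Qq$-factorial varieties, for some divisor $G$, in which $f$ is small and $D$ is the pullback of an $\Rr$-Cartier divisor on $T$. A composition of flops is finite, and may be empty.

The next theorem contains everything we need about foliations.

\begin{thm}\label{thm: mmp}
Let $\Xx=(X,\Ff,B,\Mm)/U$ be an lc algebraically integrable quadruple with $X$ potentially klt, and put $K:=K_\Xx$.
\begin{enumerate}
\item Every $K$-negative extremal ray of $\overline{NE}(X/U)$ is spanned by a curve $C$ with $-K\cdot C\leq 2\dim X$.
\item If $X$ is klt, such a ray has a contraction $f\colon X\to T$, and every line bundle of degree zero on the ray is the pullback of a line bundle on $T$.
\item After a step of a $K$-MMP$/U$, the variety $X^+$ is potentially klt, and it is $\Qq$-factorial if $X$ is.
\item If $X$ is $\Qq$-factorial, $A$ is an ample$/U$ $\Rr$-divisor and $K+A$ is big$/U$, then there exists a $(K+A)$-MMP$/U$.
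\end{enumerate}
\end{thm}

\begin{proof}[References]
Parts (1) and (2) are the case $t=1$ of \cite[Theorems 1.3 and 1.4]{CHL24}; they go back to \cite{ACSS21,CHLX23,LMX25}. For (3), see \cite[Theorems 1.3 and 7.2]{LMX25} and \cite[\S8]{CHL24}. In the stated generality, $X$ is of Fano type over $T$ by \cite[Theorem 2.4.2]{CHL25}. Thus there is a klt pair with $K_X+\Delta\sim_{\Rr,T}0$, and $(X^+,\Delta_{X^+})$ is klt. Preservation of $\Qq$-factoriality follows from (2) as in \cite[Propositions 3.36 and 3.37]{KM98}.

Part (4) is \cite[Theorem 1.5]{LMX25}, in the version for quadruples given in Appendix A of that paper. Theorems \ref{thm: foliation} and \ref{thm: triple} need it only when $\Mm=\overline L$ for an ample$/U$ $\Rr$-divisor $L$ on a birational model of $X$. For arbitrary $\Mm$ it is also a case of \cite[Theorem 2.1.1]{CHL25}, which gives a terminating MMP for klt algebraically integrable adjoint foliated structures with big canonical divisor. Indeed, for $t<1$ close to $1$, the divisor $A_t:=A+(1-t)(K-K_X)$ is ample$/U$, and $(X,\Ff,tB,t\Mm+\overline{A_t},t)$ is such a structure, with canonical divisor $K+A$.
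\end{proof}

\subsection{Classical facts}

We use the negativity lemma in the following form \cite[Lemma 3.39]{KM98}, \cite[Lemma 3.6.2]{BCHM10}. Let $h\colon W\to V$ be a resolution, and let $N$ be an $\Rr$-divisor on $W$ with $-N$ nef$/V$ and $h_*N\geq0$. Then $N\geq 0$, and each fiber of $h$ is either contained in $\Supp N$ or disjoint from it.

\begin{lem}\label{lem: unique}
For $i=1,2$, let $p_i\colon W\to V_i$ be a resolution over $U$, let $G_i$ be a nef$/U$ divisor on $V_i$, and let $N_i\geq0$ be $p_i$-exceptional. If $p_1^*G_1+N_1=p_2^*G_2+N_2$, then $N_1=N_2$.
\end{lem}

\begin{proof}
The divisor $-(N_2-N_1)=p_2^*G_2-p_1^*G_1$ is nef$/V_1$, and $(p_1)_*(N_2-N_1)\geq0$. Hence $N_2\geq N_1$. The reverse inequality follows by symmetry.
\end{proof}

Finally, let $(V,\Delta)$ be a klt pair. It has a small $\Qq$-factorialization $V'\to V$, and $(V',\Delta_{V'})$ is klt \cite[Corollary 1.4.3]{BCHM10}. Moreover, for any Weil divisor $A\geq0$ on $V$,
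\begin{equation}\label{eq: small}
\text{there is a small morphism $Z\to V$ such that $A_Z$ is $\Qq$-Cartier and ample$/V$.}
\end{equation}
One takes for $Z$ the log canonical model over $V$ of $(V',\Delta_{V'}+\eta A_{V'})$ with $0<\eta\ll1$, which exists by \cite[Theorem 1.2]{BCHM10}. If $V$ is $\Qq$-factorial, then $Z=V$.

\section{Proof of the main theorem}

The first lemma is the usual strict form of the monotonicity of discrepancies; compare \cite[Lemma 3.38]{KM98} and \cite[Lemma 2.1]{HH26}.

\begin{lem}\label{lem: support}
Let $\phi\colon X\dashrightarrow X'$ be a finite sequence of steps of a $D$-MMP$/U$. Let $W$ be a common resolution of all the varieties in the sequence, with maps $p\colon W\to X$ and $q\colon W\to X'$. Then $N:=p^*D-q^*D_{X'}$ is effective and $q$-exceptional, and $\phi$ is an isomorphism near $p(w)$ for every $w\notin\Supp N$.
\end{lem}

\begin{proof}
Since $\phi$ extracts no divisors, $q_*N=0$. The divisor $N$ is the sum of the corresponding divisors for the individual steps. So it suffices to prove the other two claims for one step $X\to T\leftarrow X'$.

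Then $-N$ is nef$/T$ and its pushforward to $T$ is zero, so $N\geq0$. Let $w\notin\Supp N$, and let $F$ be the fiber of $W\to T$ through $w$. By the negativity lemma, $F$ is disjoint from $\Supp N$. Hence every curve $C\subset F$ satisfies
\[
0\geq p^*D\cdot C=q^*D_{X'}\cdot C\geq0.
\]
As $-D$ and $D_{X'}$ are ample$/T$, both $p$ and $q$ contract $C$. Since $F$ is connected, $p(F)$ and $q(F)$ are points. These are the fibers of $X\to T$ and $X'\to T$ over the image of $w$. By Zariski's main theorem, both morphisms are isomorphisms over a neighborhood of that image.
\end{proof}

The main step is the following.

\begin{prop}\label{prop: lc}
In the situation of Theorem \ref{thm: main}, the induced map $\alpha\colon X_1\dashrightarrow X_2$ is small. Moreover, if $H$ is an ample$/U$ Cartier divisor on $X_2$, then $(Y,\Ff_Y,B_Y,\Mm+s\overline H)/U$ is lc for $0<s\ll1$.
\end{prop}

\begin{proof}
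Let $W$ be a common resolution of $Y$ and of all the varieties in the two MMPs. Denote its maps to $X,X_1,X_2,Y$ by $p,p_1,p_2,q$, and put $D_i:=D_{X_i}$. By Lemmas \ref{lem: support} and \ref{lem: unique},
\[
N:=p^*D-p_1^*D_1=p^*D-p_2^*D_2
\]
is effective and exceptional over both $X_1$ and $X_2$. Applying Lemma \ref{lem: support} to $\phi_1$ and to $\phi_2$, we find that
\begin{equation}\label{eq: iso}
\text{$\alpha$ is an isomorphism near $p_1(w)$ for every $w\notin\Supp N$.}
\end{equation}
No component of $N$ is the transform of a divisor on $X_1$, so $\alpha$ contracts no divisor. By symmetry, $\alpha$ is small.

Put $E:=q^*H_Y-p_2^*H$, and let $w\notin\Supp N$. By \eqref{eq: iso}, $H_{X_1}$ is Cartier on a neighborhood of $p_1(w)$. Over this neighborhood $H_Y$ is the pullback of $H_{X_1}$, because $Y\to X_1$ is small. Thus $q^*H_Y=p_1^*H_{X_1}=p_2^*H$ near $w$. This shows that $\Supp E\subset\Supp N$, so $sE\leq N$ for $0<s\ll1$. Since $D_Y$ is the pullback of $D_1$,
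\[
q^*(D_Y+sH_Y)=p^*D+sp_2^*H-(N-sE)\leq p^*D+sp_2^*H.
\]
The proposition follows from \eqref{eq: compare}.
\end{proof}

The last lemma is Kawamata's argument with the length of extremal rays \cite{Kaw08}, adapted to real coefficients. Variants appear in \cite[Theorem 3.2]{BH14}, \cite[Appendix B]{LMX25} and \cite[Theorem 3.18]{Hu25}.

\begin{lem}\label{lem: trivial}
Let $K$ be the canonical divisor of an lc algebraically integrable quadruple over $U$ on a $\Qq$-factorial klt variety $Y$. Let $A$ be an ample$/U$ and $D$ a nef$/U$ $\Rr$-divisor on $Y$. Then there is $l>0$ such that, in any sequence of steps of a $(K+A+lD)$-MMP$/U$, every variety is $\Qq$-factorial and the transform of $D$ is pulled back from the base of every step.
\end{lem}

\begin{proof}
Let $n:=\dim Y$. Write $D=\sum r_jP_j$, where the $P_j$ are Cartier and the real numbers $r_j$ are linearly independent over $\Qq$. Choose $\delta>0$ such that all $A\pm\delta P_j$ are ample$/U$. Adding $\overline A$ or $\overline{A\pm\delta P_j}$ to the nef part gives lc quadruples with canonical divisors
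\begin{equation}\label{eq: list}
K+A\qquad\text{and}\qquad K+A\pm\delta P_j.
\end{equation}
The set
\[
\Gamma:=\Big\{\sum m_jr_j\ \Big|\ m_j\in\Zz,\ |m_j|\leq 2n/\delta\Big\}
\]
is finite. Choose $l>0$ such that $l\gamma\geq2n$ for every positive $\gamma\in\Gamma$.

We use the same letters for divisors and their transforms. We show by induction that at every stage the variety is $\Qq$-factorial klt, $D$ is nef$/U$, each $P_j$ is Cartier, and the quadruples \eqref{eq: list} are lc. Assume this at some stage, and let $f\colon V\to T$ be the next contraction, with ray $R$.

Among the curves spanning $R$, let $C$ have the least degree with respect to an ample$/U$ Cartier divisor on $V$. By Theorem \ref{thm: mmp}(1) and this minimality, each divisor in \eqref{eq: list} has degree at least $-2n$ on $C$. In particular,
\begin{equation}\label{eq: bound}
0\leq lD\cdot C<-(K+A)\cdot C\leq2n,
\end{equation}
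and hence
\[
\pm\delta P_j\cdot C\geq-2n-(K+A)\cdot C>-2n.
\]
So $D\cdot C\in\Gamma$, and \eqref{eq: bound} forces $D\cdot C=0$. By linear independence, $P_j\cdot C=0$ for all $j$.

By Theorem \ref{thm: mmp}(2), each $P_j$ is the pullback of a Cartier divisor on $T$. Therefore $D$ is the pullback of a nef$/U$ divisor on $T$, and after the step $D$ is still nef$/U$ and the $P_j$ are still Cartier. Each divisor in \eqref{eq: list} differs from $K+A+lD$ by a pullback from $T$, so the step is also a step of the MMP for that divisor. By Lemma \ref{lem: support} and \eqref{eq: compare}, the quadruples remain lc. By Theorem \ref{thm: mmp}(3), the variety remains $\Qq$-factorial klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: mmp}(3), $X_1$ and $X_2$ are potentially klt, so $Y$ is klt. By Proposition \ref{prop: lc}, $Y\dashrightarrow X_2$ is small. Let $A\geq0$ be an ample Cartier divisor on $Y$. By \eqref{eq: small}, there is a small morphism $g\colon Z\to X_2$ such that $A_Z$ is ample$/X_2$. Choose an ample$/U$ Cartier divisor $H$ on $X_2$ such that $g^*H+A_Z$ is ample$/U$.

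By Proposition \ref{prop: lc}, $(Y,\Ff_Y,B_Y,\Mm+s\overline H)$ is lc for some $s>0$. Apply Lemma \ref{lem: trivial} to this quadruple, the ample divisor $sA$ and the nef$/U$ divisor $D_Y$. With the resulting number $l$, put
\[
G:=(D_Y+sH_Y)+sA+lD_Y.
\]
Its transform $G_Z=(l+1)g^*D_{X_2}+s(g^*H+A_Z)$ is ample$/U$. Since $Y\dashrightarrow Z$ is small, $G$ is big$/U$. Now apply Theorem \ref{thm: mmp}(4) to the lc quadruple
\[
(Y,\Ff_Y,B_Y,\Mm+s\overline H+l\overline{D_Y})
\]
and the ample divisor $sA$. (Here $s\overline H+l\overline{D_Y}=\overline{sH+lD_{X_2}}$ comes from an ample$/U$ divisor on $X_2$.) We obtain a $G$-MMP$/U$ $\psi\colon Y\dashrightarrow Y'$. By Lemma \ref{lem: trivial}, all its varieties are $\Qq$-factorial, and the transform of $D_Y$ is pulled back from the base of each step.

It remains to identify $Y'$. Take a common resolution of $Z$ and the varieties in this MMP, with maps $q,q',r$ to $Y,Y',Z$. The divisor $q^*G-q'^*G_{Y'}$ is effective and $q'$-exceptional by Lemma \ref{lem: support}. The divisor $q^*G-r^*G_Z$ is exceptional over both $Y$ and $Z$, and its negative is nef$/Y$, so it is effective too. Lemma \ref{lem: unique} gives
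\[
q'^*G_{Y'}=r^*G_Z.
\]
As $G_Z$ is ample$/U$, every curve contracted by $q'$ is contracted by $r$. By the rigidity lemma, $Y'\dashrightarrow Z$ is a morphism.

The composition $Y\dashrightarrow Y'\to Z\to X_2$ is small, and none of these maps extracts a divisor. So none of them contracts a divisor either. Thus $Y'\to X_2$ is a small $\Qq$-factorialization, and every step of $\psi$ is a $D_Y$-flop$/U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: foliation} and \ref{thm: triple}]
Since $X_1$ is potentially klt, it has a small $\Qq$-factorialization $Y$. Theorem \ref{thm: main} with $\Mm=0$ then gives Theorem \ref{thm: triple}(2). If $X$ is $\Qq$-factorial, then so are $X_1$ and $X_2$, and hence $Y=X_1$ and $Y'=X_2$. This is Theorem \ref{thm: triple}(1). Theorem \ref{thm: foliation} is the case in which $B=0$ and $U$ is a point.
\end{proof}

\section{Further discussions}

\subsection{Generalized pairs}

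Take $\Ff=T_X$ in Theorem \ref{thm: main}. It shows that, for an lc generalized pair with pseudo-effective canonical divisor on a $\Qq$-factorial klt variety, any two outputs of the MMP are connected by flops, whether or not the nef part is NQC. For outputs of the MMP, this answers a question raised in \cite[\S4.3]{CLW24}.

\subsection{Other foliations}

Algebraic integrability enters only through Theorem \ref{thm: mmp}; the proof of Proposition \ref{prop: lc} makes no use of it. So Theorem \ref{thm: main} holds for any birationally invariant class of foliations for which Theorem \ref{thm: mmp} is available. Unlike the conditional argument for threefolds in \cite[\S4.2]{CLW24}, this implication does not involve resolving the singularities of the foliation.

\end{document}
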